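\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
    \newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks[1]

\newcommand{\V}{\mathscr{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Bicomod}{\mathbf{Bicomod}}
\newcommand{\ox}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}[1]{\langle #1 \rangle}

\begin{document}
\title[Weak Hopf monoids are quantum groupoids]
      {A short proof that weak Hopf monoids are quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pastro and Street proved that a weak bimonoid in a braided monoidal category
is a quantum category over a separable Frobenius monoid, and that an
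invertible antipode makes it a quantum groupoid. We give a short proof from
the axioms. The quantum groupoid structure is obtained from the Yoneda lemma
and the equivalence of the equations $\nu(xy)=z$ and $yz=\nu(x)$.
\end{abstract}
\maketitle

\tableofcontents

%=========================================================================%
\section{Introduction}
%=========================================================================%

The weak bialgebras and weak Hopf algebras of B\"ohm, Nill, and
Szlach\'anyi~\cite{BNS,N} are to categories and groupoids with finitely many
objects what bialgebras and Hopf algebras are to monoids and groups. They
were carried over to braided monoidal categories by Alonso \'Alvarez,
Fern\'andez Vilaboa, and Gonz\'alez Rodr\'iguez~\cite{AFG} and by Pastro and
Street~\cite{PS}. Another many-object theory, in which the object-of-objects
is part of the data, is that of the quantum categories and quantum groupoids
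of Day and Street~\cite{DS}. The main theorem of~\cite{PS} says that weak
bimonoids are quantum categories over separable Frobenius monoids, and that
weak Hopf monoids with invertible antipode are quantum groupoids. Our purpose
is to prove this theorem simply.

Ordinary groupoids show the way. Write composition in diagrammatic order, and
let $P$ be the set of composable pairs of arrows. There are two ways to
regard $P$ as a set of triples of arrows:
\[
    P_l = \{(x,y,z) \mid (xy)^{-1} = z\}
    \qquad\text{and}\qquad
    P_r = \{(x,y,z) \mid yz = x^{-1}\}.
\]
The principal datum of a quantum groupoid is an isomorphism
$\theta:P_l \to P_r$. Here it exists because the two equations have the same
solutions.

We show that this argument works for a weak Hopf monoid $A$ in any braided
monoidal category. There $P_l$ and $P_r$ are comodules over $A^{\ox 3}$. A
comodule morphism from $M$ to either of them amounts to a morphism
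$M \to I$ satisfying one equation, and the two equations are those above, with
the antipode in place of the inverse. Each follows from the other in one
line, and the Yoneda lemma supplies $\theta$. In~\cite{PS}, by contrast,
$\theta$ is given by a formula, and separate string calculations show that it
preserves $P$, that it is invertible, that it respects the coactions, and
that it is compatible with sources and targets. For us the first three facts
need no verification and the fourth takes one more line. The structure
obtained is the same.

To calculate as one does in a groupoid, we treat the projections
$x,y,z:A^{\ox 3} \to A$ as grouplike elements of a convolution monoid. The
braiding then survives mainly as a rule telling which factors may be
interchanged. The weak counit axiom becomes
$\eps(xyz)=\eps(xy)\eps(yz)=\eps(yz)\eps(xy)$, and the properties of source
and target that we need follow quickly from three uses of it.

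Parts of the theorem have been treated by other means. Over a field,
Schauenburg~\cite{Sch} identified weak bialgebras with $\times_R$-bialgebras
over a separable Frobenius base. In the linear case B\"ohm and
Szlach\'anyi~\cite[\S4.2]{BS} compared the star-autonomous structures
of~\cite{DS} with Hopf algebroids with bijective antipode, a class containing
the weak Hopf algebras with bijective antipode. B\"ohm, Lack, and
Street~\cite{BLS} extended the first half of the theorem to weak bimonads, and
characterized weak Hopf monoids by a Hopf monad condition. Chikhladze, Lack,
and Street~\cite{CLS} proposed a condition of that kind as a more general
definition of quantum groupoid. We keep the definition of~\cite{DS,PS}, for
which we know no proof of the braided theorem other than that of~\cite{PS}.

The identities of \S\ref{sec-wb} and \S\ref{sec-whm} are known
\cite{BNS,N,Sch,PS}, although we prove all of them. The convolution argument
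for the antimultiplicativity of the antipode is the usual one
(cf.~\cite{BNS}). From~\cite{PS} we take the choice of source and target, the
use of rotation, and the idea of cosplitting the cotensor product. Pairs of
comonoid morphisms which commute up to the braiding are a familiar substitute
for pairs of elements; see for example~\cite{B}. Maps into cofree comodules
are used to unpack the axioms of a quantum category in~\cite{C}, and the view
of $\theta$ as a cyclic symmetry goes back to~\cite{DS}. What we add is the
construction of $\theta$ from a universal property, and a short route to it
from the axioms.

The paper is arranged as follows. In \S\ref{sec-wb} we set up the notation
and construct the object-of-objects of a weak bimonoid. The antipode is the
subject of \S\ref{sec-whm}. In \S\ref{sec-qg} we state the definitions of
quantum category and quantum groupoid, and \S\ref{sec-main} contains the
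theorem. Two standard facts about comodules are proved in
Appendix~\ref{sec-app}.

%=========================================================================%
\section{Weak bimonoids}\label{sec-wb}
%=========================================================================%

Throughout, $\V=(\V,\ox,I,c)$ is a braided monoidal category~\cite{JS},
written as if strict, in which idempotents split. The Cauchy completion of
any braided monoidal category is of this kind, so the setting of~\cite{PS} is
included. We write $c^{-1}$ for the inverse of a component of $c$, and $C^\circ$
for the comonoid $(C,c\delta,\eps)$ opposite to $(C,\delta,\eps)$. The tensor
product of two comonoids has comultiplication
$(1\ox c\ox 1)(\delta\ox\delta)$.

%=========================================================================%
\subsection{Elements}
%=========================================================================%

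Fix a comonoid $X$. An \emph{element} of an object $M$ (over $X$) is a
morphism $a:X\to M$. Its composite with $f:M\to N$ is written $f(a)$. For
elements $a$ of $M$ and $b$ of $N$ put
\[
    (a,b) = (a\ox b)\delta_X : X \to M\ox N .
\]
This operation is associative, and $(f\ox g)(a,b)=(f(a),g(b))$.

Elements of $I$ are called \emph{scalars}; the counit of $X$ is the scalar
$\one$. We write $ab$ for $(a,b)$ if one of $a,b$ is a scalar, and for
$\mu(a,b)$ if both are elements of a monoid. These products are associative,
$\one$ is neutral, and $f(\alpha a\beta)=\alpha f(a)\beta$ for scalars
$\alpha,\beta$. \emph{Scalars need not commute with elements, or with each
other.} To keep track of this, write
\[
    a \prec b \qquad\text{when}\qquad c(a,b)=(b,a).
\]
By naturality of $c$ and the hexagon axioms, the relation $\prec$ is preserved
by applying morphisms, and by forming tuples, on either side. If $a\prec b$
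and one of the two is a scalar, then $ab=ba$.

An element $x$ of a comonoid $A$ is \emph{grouplike} when $\delta(x)=(x,x)$.
Then $x\eps(x)=x=\eps(x)x$. We do not require that $\eps(x)=\one$.

For $X=A^{\ox 3}$ the \emph{projections} are the elements
\[
    x=1\ox\eps\ox\eps, \qquad y=\eps\ox 1\ox\eps, \qquad z=\eps\ox\eps\ox 1
\]
of $A$. By the definition of $\delta_X$ they are grouplike, $\eps$ sends them
to $\one$, and $x\prec y$, $x\prec z$, $y\prec z$. Moreover $(x,y,z)$ is the
identity of $X$, so an equation $f(x,y,z)=g(x,y,z)$ is just the equation
$f=g$. The same applies to the projections $x,y$ of $A\ox A$.

%=========================================================================%
\subsection{Weak bimonoids}
%=========================================================================%

For an object $A$ which is both a monoid and a comonoid, put $\sigma=\eps\mu$,
$\rho=\delta\eta$, $\mu_3=\mu(\mu\ox1)$, and $\delta_3=(\delta\ox1)\delta$.

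\begin{definition}
Such an $A=(A,\mu,\eta,\delta,\eps)$ is a \emph{weak bimonoid} when
\begin{gather}
    \delta\mu = (\mu\ox\mu)(1\ox c\ox1)(\delta\ox\delta), \tag{b}\\
    \eps\mu_3 = (\sigma\ox\sigma)(1\ox\delta\ox1)
              = (\sigma\ox\sigma)(1\ox c^{-1}\delta\ox1), \tag{v}\\
    \delta_3\eta = (1\ox\mu\ox1)(\rho\ox\rho)
              = (1\ox\mu c^{-1}\ox1)(\rho\ox\rho). \tag{w}
\end{gather}
Its \emph{source} $s$, its \emph{target} $t$, and a third endomorphism $r$ are
\[
    s=(1\ox\sigma)(\rho\ox1), \quad
    t=(1\ox\sigma)(c\ox1)(1\ox\rho), \quad
    r=(\sigma\ox1)(1\ox c)(\rho\ox1).
\]
\end{definition}

Axiom (b) tells us that \emph{if $x\prec y$ are grouplike then so is $xy$}.
In terms of the projections, axiom (v) reads
\begin{equation}\tag{v$'$}
    \eps(xyz)=\eps(xy)\eps(yz)=\eps(yz)\eps(xy).
\end{equation}
For the last expression, note that $\sigma\ox\sigma$ is unchanged by
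precomposition with $c_{A\ox A,A\ox A}=(1\ox c\ox1)(c\ox c)(1\ox c\ox1)$. So
in (v) we may replace $1\ox c^{-1}\ox1$ by $(1\ox c\ox1)(c\ox c)$, which takes
$(x,y,y,z)$ to $(y,z,x,y)$.

To \emph{rotate} an equation between morphisms is to reverse the order of both
composition and tensor product, to exchange $\mu$ with $\delta$ and $\eta$ with
$\eps$, and to leave $c$ alone. Rotation fixes (b) and $s$, and it exchanges
(v) with (w) and $t$ with $r$. Thus $A$ is also a weak bimonoid in the
opposite category with the reversed tensor product, and the rotation of an
identity valid for all weak bimonoids is again valid.

%=========================================================================%
\subsection{Properties of the source and target}
%=========================================================================%

From now on $A$ is a weak bimonoid.

\begin{lemma}\label{lem-basic}
If $x\prec y$ are grouplike elements of $A$, then
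\begin{equation}\label{basic}
    x\,s(y)=x\,\eps(xy), \qquad x\,r(y)=\eps(xy)\,x, \qquad
    t(x)\,y=y\,\eps(xy).
\end{equation}
\end{lemma}

\begin{proof}
The right-hand sides are the values at $(x,y)$ of
\[
    F=(1\ox\sigma)(\delta\ox1), \quad
    G=(\sigma\ox1)(1\ox c)(\delta\ox1), \quad
    H=(1\ox\sigma)(c\ox1)(1\ox\delta).
\]
Now let $x,y,z$ be the projections. Since $xy$ and $yz$ are grouplike,
(v$'$) gives
\begin{align*}
    F(xy,z) &= xy\,\eps(xy)\eps(yz) = xy\,\eps(yz) = x\,F(y,z), \\
    G(xy,z) &= \eps(yz)\eps(xy)\,xy = \eps(yz)\,xy = x\,G(y,z), \\
    H(x,yz) &= yz\,\eps(yz)\eps(xy) = yz\,\eps(xy) = H(x,y)\,z,
\end{align*}
where the last two lines use $x\prec\eps(yz)$ and $\eps(xy)\prec z$. These are
equations between morphisms $A^{\ox3}\to A$. Precomposing them with
$1\ox\eta\ox1$ we get $F=\mu(1\ox s)$, $G=\mu(1\ox r)$, and $H=\mu(t\ox1)$.
\end{proof}

\begin{proposition}\label{prop-st}
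Let $f,g\in\{s,r\}$ and $h,k\in\{s,t\}$, and let $x,y$ be the projections of
$A\ox A$. Then
\begin{gather}
    \sigma(1\ox g)=\sigma=\sigma(t\ox1), \label{sig}\\
    f\mu(1\ox g)=f\mu, \qquad t\mu(t\ox1)=t\mu, \label{abs}\\
    (k\ox1)\delta h=\delta h, \label{leg}\\
    fg=f, \qquad kh=h, \qquad \eps h=\eps, \qquad s\eta=\eta, \label{idem}\\
    s(xy)=s(x)\eps(xy), \quad r(xy)=\eps(xy)r(x), \quad
        t(xy)=t(y)\eps(xy), \label{prod}\\
    (h\ox h)\delta h=(h\ox h)\delta, \qquad s\mu(s\ox s)=\mu(s\ox s),
        \label{sub}\\
    (t(x),xy)=(s(y),xy), \label{mid}\\
    \mu(s\ox r)=\mu(r\ox s)c, \qquad (t\ox s)\delta=c(s\ox t)\delta,
        \label{comm}\\
    \mu(1\ox t)\delta=1. \label{unit}
\end{gather}
\end{proposition}

\begin{proof}
Applying $\eps$ to \eqref{basic} gives \eqref{sig}. By naturality of $c$ we
have $r=(1\ox\sigma)(c^{-1}\rho\ox1)$ and $t=(\sigma\ox1)(1\ox c^{-1}\rho)$.
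Hence, for a morphism $u$ into $A$, the composite $fu$ depends only on
$\sigma(1\ox u)$, and $tu$ depends only on $\sigma(u\ox1)$. So \eqref{abs}
follows from \eqref{sig} and the associativity law
$\sigma(1\ox\mu)=\sigma(\mu\ox1)$. The first part of \eqref{abs} rotates to
\eqref{leg}. Inserting $\eta$ in \eqref{abs} and \eqref{sig} gives $fg=f$ and
$\eps h=\eps$, and the rest of \eqref{idem} follows by rotation. For
\eqref{prod}, apply $s$, $r$, $t$ to the three equations \eqref{basic} and use
\eqref{abs}.

The equations $F=\mu(1\ox s)$ and $G=\mu(1\ox r)$ rotate to
\[
    (s\ox1)\delta=(1\ox\mu)(\rho\ox1), \qquad
    (t\ox1)\delta=(1\ox\mu)(c\ox1)(1\ox\rho).
\]
Follow these by $1\ox s$ and $1\ox t$ respectively. By \eqref{abs} the
right-hand sides are then unchanged by precomposition with $s$ and $t$
respectively. This is the first part of \eqref{sub}, and its case $h=s$
rotates to the second. The same two formulas show that both
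$(t(x),xy)=(1\ox\mu)(t(x),x,y)$ and $(s(y),xy)=(1\ox\mu)(c\ox1)(x,s(y),y)$
are equal to $(1\ox\mu_3)(c\ox1\ox1)(1\ox\rho\ox1)$, which proves \eqref{mid}.

For the projections of $A^{\ox3}$, \eqref{basic} and $\eps(xy)\prec r(z)$ give
\[
    x\,s(y)r(z) = x\,r(z)\,\eps(xy) = \eps(xz)\,x\,\eps(xy) = x\,r(z)s(y).
\]
Precomposing with $\eta\ox1\ox1$ yields the first part of \eqref{comm}, which
rotates to the second. Finally, over $A\ox A$ we have
$x\,t(x)\,y=xy\,\eps(xy)=xy$, and precomposing with $1\ox\eta$ yields
\eqref{unit}.
\end{proof}

%=========================================================================%
\subsection{The object-of-objects}
%=========================================================================%

By \eqref{idem}, $t$ is idempotent. Let $i:C\to A$ be the monic part of a
splitting. Since $ts=s$ and $st=t$, both $s$ and $t$ corestrict to retractions
$A\to C$ of $i$, for which we keep the names $s$ and $t$. As $i$ is split
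monic, equations with values in $C^{\ox n}$ may be checked in $A^{\ox n}$.

Recall that an object which is a monoid and a comonoid is a \emph{separable
Frobenius monoid} when
$(1\ox\mu)(\delta\ox1)=\delta\mu=(\mu\ox1)(1\ox\delta)$ and $\mu\delta=1$.

\begin{proposition}\label{prop-C}
The object $C$ is a submonoid of $A$. With $\delta_C=(t\ox t)\delta i$ and
$\eps_C=\eps i$ it is a separable Frobenius monoid, and $t:A\to C$ and
$s:A\to C^\circ$ are comonoid morphisms.
\end{proposition}

\begin{proof}
The last parts of \eqref{idem} and \eqref{sub} say that $C$ is a submonoid.
Their other parts give $\delta_Ct=(t\ox t)\delta$ and
$\eps_Ct=\eps=\eps_Cs$. Since $t:A\to C$ is epic, $C$ is a comonoid and $t$ is
a comonoid morphism. So is $s:A\to C^\circ$, because
\[
    (s\ox s)\delta \overset{\eqref{sub}}{=} (s\ox s)\delta s
    \overset{\eqref{leg}}{=} (t\ox s)\delta s
    \overset{\eqref{comm}}{=} c(s\ox t)\delta s
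    \overset{\eqref{leg}}{=} c\delta_Cs .
\]

Let $x,y$ be the projections of $A\ox A$. The product $t(x)s(y)$ lies in $C$,
so it is fixed by $t$, and by \eqref{abs} it equals $t(x\,s(y))$. Using
\eqref{basic}, and then \eqref{mid} followed by $1\ox\eps$, we find
\[
    t(x)s(y)=t(x)\,\eps(xy)=s(y)\,\eps(xy).
\]
Since $c(\mu\ox1)=(1\ox\mu)(c\ox1)(1\ox c)$, it follows that
\begin{align*}
    (1\ox\mu)(\delta_C\ox1)(t(x),s(y)) &= (t(x),t(x)s(y)) \\
        &= (t(x),t(x))\,\eps(xy) = \delta_C(t(x)s(y)), \\
    c(\mu\ox1)(1\ox\delta_C)(t(x),s(y)) &= (s(y),t(x)s(y)) \\
        &= (s(y),s(y))\,\eps(xy) = c\delta_C(t(x)s(y)).
\end{align*}
These are the Frobenius laws, because $(t(x),s(y))=t\ox s:A\ox A\to C\ox C$ is
split epic. For separability take $x=1_A$ over $A$. By \eqref{abs} and
\eqref{unit},
\[
    \mu\delta_C(t(x)) = t(x)t(x) = t\big(t(x)t(x)\big) = t(x\,t(x)) = t(x).
    \qedhere
\]
\end{proof}

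%=========================================================================%
\section{Weak Hopf monoids}\label{sec-whm}
%=========================================================================%

\begin{definition}
A \emph{weak Hopf monoid} is a weak bimonoid $A$ with an \emph{antipode}
$\nu:A\to A$, meaning that
\[
    \mu(\nu\ox1)\delta=t, \qquad \mu(1\ox\nu)\delta=r, \qquad
    \mu_3(\nu\ox1\ox\nu)\delta_3=\nu .
\]
\end{definition}

These axioms are stable under rotation. For grouplike $x$ they give
$\nu(x)x=t(x)$, $x\nu(x)=r(x)$, and
$\nu(x)x\nu(x)=t(x)\nu(x)=\nu(x)r(x)=\nu(x)$.

\begin{proposition}
In a weak Hopf monoid,
\begin{gather}
    \nu\mu=\mu(\nu\ox\nu)c, \qquad \delta\nu=c(\nu\ox\nu)\delta,
        \label{anti}\\
    s\nu=t, \qquad \nu s=r, \qquad t\nu=tr=\nu r, \qquad \eps\nu=\eps.
        \label{nus}
\end{gather}
\end{proposition}

\begin{proof}
Let $x,y$ be the projections, and put $u=xy$ and $v=\nu(y)\nu(x)$. By
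\eqref{basic} and \eqref{prod},
\[
    vu=\nu(y)t(x)y=t(y)\eps(xy)=t(u), \qquad
    uv=x\,r(y)\nu(x)=\eps(xy)r(x)=r(u).
\]
Since $t=st$, \eqref{comm} gives $t(x)r(y)=r(y)t(x)$, so that
$vuv=\nu(y)r(y)t(x)\nu(x)=v$. As $u$ is grouplike,
\[
    v=vuv=\nu(u)uv=\nu(u)u\nu(u)=\nu(u).
\]
This is the first part of \eqref{anti}, and the second is its rotation.

For $x=1_A$, \eqref{abs} gives
\begin{gather*}
    s(\nu(x))=s(\nu(x)r(x))=s(\nu(x)x)=s(t(x))=t(x), \\
    t(\nu(x))=t(t(x)\nu(x))=t(x\nu(x))=t(r(x)).
\end{gather*}
Rotating $s\nu=t$ and $t\nu=tr$ we get $\nu s=r$ and $\nu r=tr$. Lastly
$\eps\nu=\eps s\nu=\eps t=\eps$.
\end{proof}

\begin{corollary}\label{cor-ups}
If $\nu$ is invertible, then $\nu:A^\circ\to A$ is a comonoid isomorphism, and
there is a comonoid isomorphism $\upsilon:C^{\circ\circ}\to C$ with
$\upsilon s=t\nu$.
\end{corollary}

\begin{proof}
The first claim is contained in \eqref{anti} and \eqref{nus}. These also give
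$t\nu s=tr=t\nu$ and $s\nu^{-1}t=sr\nu^{-1}=s\nu^{-1}$. Thus $\upsilon=t\nu i$
and $\upsilon'=s\nu^{-1}i$ satisfy $\upsilon s=t\nu$ and
$\upsilon't=s\nu^{-1}$. As $s,t:A\to C$ are epic, $\upsilon'$ is inverse to
$\upsilon$. Both $s:A^\circ\to C^{\circ\circ}$ and $\upsilon s:A^\circ\to C$
are comonoid morphisms, and hence so is $\upsilon$.
\end{proof}

%=========================================================================%
\section{Quantum groupoids}\label{sec-qg}
%=========================================================================%

We state the definitions of~\cite{DS} in the unpacked and corrected form
of~\cite[\S6]{PS}. They are usually made under the assumption that coreflexive
equalizers exist and are preserved by tensoring. When the base is separable
Frobenius, the equalizers involved exist and are absolute by
Lemma~\ref{lem-cosplit}, so no such assumption will be needed.

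%=========================================================================%
\subsection{Quantum categories}
%=========================================================================%

Let $s:A\to C^\circ$ and $t:A\to C$ be comonoid morphisms with
$(t\ox s)\delta=c(s\ox t)\delta$. The coactions
\[
    \gamma_l=c^{-1}(1\ox s)\delta, \qquad \gamma_r=(1\ox t)\delta
\]
make $A$ an object of the monoidal category $(\Bicomod(C),\ox_C,C)$ of
$C$-bicomodules. Write $D$ for the comonoid $A\ox A$, and let
$\iota:P=A\ox_CA\to D$ be the equalizer of $\gamma_r\ox1$ and $1\ox\gamma_l$.
There is a left coaction $\delta_l:P\to D\ox P$ determined by
$(1\ox\iota)\delta_l=\delta_D\iota$.

A \emph{quantum category} consists of these data together with morphisms
$\bar\mu:P\to A$ and $\bar\eta:C\to A$ subject to six axioms.
\begin{itemize}
\item[(B1)] $(A,\bar\mu,\bar\eta)$ is a monoid in $\Bicomod(C)$.
\item[(B2)] $(t\ox\eps\ox\bar\mu)\delta_l=(\eps\ox s\ox\bar\mu)\delta_l$.
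\end{itemize}
Given (B2), there is a unique $\delta_r:P\to P\ox A$ with
$(\iota\ox1)\delta_r=(1_D\ox\bar\mu)\delta_l$.
\begin{itemize}
\item[(B3)] $\delta\bar\mu=(\bar\mu\ox1)\delta_r$.
\item[(B4)] $\eps\bar\mu=\eps_D\iota$.
\item[(B5)] $\eps\bar\eta=\eps_C$.
\item[(B6)] $(\bar\eta s\ox1)\delta\bar\eta=\delta\bar\eta
             =(\bar\eta t\ox1)\delta\bar\eta$.
\end{itemize}
With $\delta_l$ and $\delta_r$, the object $P$ is then a $(D,A)$-bicomodule.
One calls $C$ the \emph{object-of-objects}.

%=========================================================================%
\subsection{Quantum groupoids}
%=========================================================================%

Let $\nu:A^\circ\to A$ be a comonoid isomorphism. A $(D,A)$-bicomodule $N$,
with coactions $\lambda:N\to D\ox N$ and $\gamma:N\to N\ox A$, gives rise to
two left $A^{\ox3}$-comodules $N_l$ and $N_r$. Both have underlying object
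$N$, and their coactions are respectively
\[
    (1_D\ox c_{N,A})(\lambda\ox\nu)\gamma
    \qquad\text{and}\qquad
    (c_{A,D\ox N})^{-1}(\lambda\ox\nu^{-1})\gamma .
\]
Define $\varsigma:P\to C^{\ox3}$ by
\[
    \varsigma=(s\ox1\ox t)(\gamma_r\ox1)\iota
             =(s\ox1\ox t)(1\ox\gamma_l)\iota .
\]
A \emph{quantum groupoid} is a quantum category together with comonoid
isomorphisms $\nu:A^\circ\to A$ and $\upsilon:C^{\circ\circ}\to C$, and an
isomorphism $\theta:P_l\to P_r$ of left $A^{\ox3}$-comodules, such that
\begin{itemize}
\item[(G1)] $s\nu=t$,
\item[(G2)] $t\nu=\upsilon s$,
\item[(G3)] $\varsigma\theta=(1\ox1\ox\upsilon)\,c_{C,C\ox C}\,\varsigma$.
\end{itemize}

%=========================================================================%
\section{Weak Hopf monoids are quantum groupoids}\label{sec-main}
%=========================================================================%

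We can now prove the theorem of Pastro and Street~\cite[Thm.~7.1]{PS}.

\begin{theorem}\label{thm-main}
Let $\V$ be a braided monoidal category in which idempotents split, for
instance the Cauchy completion of an arbitrary braided monoidal category.
Every weak bimonoid $A$ in $\V$ is a quantum category, with the separable
Frobenius monoid $C$ as its object-of-objects. If $A$ has an invertible
antipode, this quantum category is a quantum groupoid.
\end{theorem}

%=========================================================================%
\subsection{The quantum category of a weak bimonoid}\label{sec-qc}
%=========================================================================%

Proposition~\ref{prop-C} and \eqref{comm} provide $C$, $s$, and $t$. Put
$\bar\mu=\mu\iota$ and $\bar\eta=i$, and let $x,y$ be the projections of $D$.
By Lemma~\ref{lem-cosplit}, $\iota$ splits the idempotent
$m=(1\ox\sigma\ox1)(\gamma_r\ox\gamma_l)$. Naturality gives
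$(\sigma\ox1)(1\ox c^{-1})=(1\ox\sigma)(c\ox1)$, so by \eqref{sig}
\[
    m=(x,y)\,\eps(t(x)s(y))=(x,y)\,\eps(xy)=(1_D\ox\sigma)\delta_D .
\]
For elements over $D$ write $a\sim b$ when $a\circ\iota=b\circ\iota$. Since
$a\circ m=a\,\eps(xy)$, we have
\begin{equation}\label{drop}
    a\,\eps(xy)\sim a .
\end{equation}

The $C$-coactions on $P$ are the restrictions of $1\ox\gamma_r$ and
$\gamma_l\ox1$. Hence $\bar\mu$ is a bicomodule morphism, by \eqref{prod} and
\eqref{drop}:
\begin{align*}
    \gamma_r(xy) &= (xy,t(xy)) \sim (xy,t(y)) = (\mu\ox1)(1\ox\gamma_r), \\
    c\gamma_l(xy) &= (xy,s(xy)) \sim (xy,s(x)) = c(1\ox\mu)(\gamma_l\ox1).
\end{align*}
So is $\bar\eta$, because \eqref{leg} gives $\gamma_ri=(i\ox1)\delta_C$ and
$c\gamma_li=(i\ox1)(s\ox s)\delta i=c(1\ox i)\delta_C$. Associativity is
inherited from $\mu$. By \eqref{basic} and \eqref{drop} we have $t(x)y\sim y$
and $x\,s(y)\sim x$. Precomposing these with $i\ox_C1$ and $1\ox_Ci$ gives the
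unit laws, since $s$ and $t$ fix $C$ and the unit constraints of $\Bicomod(C)$
are the restrictions of $\eps_C\ox1$ and $1\ox\eps_C$. This proves (B1).

Axiom (B2) is the restriction of \eqref{mid} to $P$. Since
$(\iota\ox1)\delta_r=(x,y,xy)\circ\iota$, axiom (B3) holds because $xy$ is
grouplike. Axiom (B4) is \eqref{drop} for $a=\one$, axiom (B5) is the
definition of $\eps_C$, and (B6) is \eqref{leg}. The first half of
Theorem~\ref{thm-main} is proved.

%=========================================================================%
\subsection{The universal property of $P$}
%=========================================================================%

Put $\phi_0=\eps_D\iota:P\to I$.

\begin{lemma}\label{lem-univ}
For a $(D,A)$-bicomodule $(N,\lambda,\gamma)$, the assignment
$h\mapsto\phi_0h$ is a bijection from the bicomodule morphisms $N\to P$ to the
morphisms $\phi:N\to I$ satisfying
\begin{equation}\label{univ}
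    (\mu\ox\phi)\lambda=(\phi\ox1)\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Left $D$-comodule morphisms $k:N\to D$ correspond bijectively to morphisms
$\phi:N\to I$, by $\phi=\eps_Dk$ and $k=(1\ox\phi)\lambda$. As $m$ is a left
$D$-comodule morphism and $\eps_Dm=\sigma$, such a $k$ has the form $\iota h$
exactly when $(\sigma\ox\phi)\lambda=\phi$. This condition follows from
\eqref{univ} on applying $\eps$. When it holds,
\[
    (\iota\ox1)\delta_rh=\big(1_D\ox(\mu\ox\phi)\lambda\big)\lambda,
    \qquad
    (\iota\ox1)(h\ox1)\gamma=\big(1_D\ox(\phi\ox1)\gamma\big)\lambda .
\]
So \eqref{univ} implies that $h$ preserves the right coaction, and the
converse follows on applying $\eps_D\ox1$.
\end{proof}

%=========================================================================%
\subsection{The quantum groupoid of a weak Hopf monoid}
%=========================================================================%

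Assume that $A$ has an invertible antipode $\nu$. Corollary~\ref{cor-ups} and
\eqref{nus} provide $\upsilon$, (G1), and (G2). It remains to find $\theta$.

Let $x,y,z$ be the projections of $A^{\ox3}$. Given a left
$A^{\ox3}$-comodule $(M,\Lambda)$ and a morphism $\phi:M\to I$, put
\[
    \ev{a}=(a\ox\phi)\Lambda
\]
for each element $a$ over $A^{\ox3}$, and write $a\equiv b$ when
$\ev{a}=\ev{b}$. This relation is preserved by applying morphisms. Since
$\ev{(e,a)}=(e\ox\ev{a})\Lambda$, it is also preserved by adjoining an entry on
the left, and therefore by multiplying on the left.

By Lemma~\ref{lem-lr}, $M$ is $N_l$ for a unique bicomodule $N$. For this $N$
we have $(\mu\ox\phi)\lambda=\ev{xy}$ and $\nu(\phi\ox1)\gamma=\ev{z}$. Also
$M$ is $N_r$ for a unique $N$, and for that one
$(\mu\ox\phi)\lambda=\ev{yz}$ and $\nu^{-1}(\phi\ox1)\gamma=\ev{x}$. So
Lemma~\ref{lem-univ} says that $h\mapsto\phi_0h$ gives bijections
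\begin{equation}\label{rep}
\begin{aligned}
    \operatorname{Hom}_{A^{\ox3}}(M,P_l)
        &\cong \{\phi:M\to I \mid \nu(xy)\equiv z\}, \\
    \operatorname{Hom}_{A^{\ox3}}(M,P_r)
        &\cong \{\phi:M\to I \mid yz\equiv\nu(x)\},
\end{aligned}
\end{equation}
natural in $M$.

\begin{lemma}\label{lem-key}
We have $\nu(xy)\equiv z$ if and only if $yz\equiv\nu(x)$.
\end{lemma}

\begin{proof}
We use \eqref{basic}, \eqref{anti}, and \eqref{nus}. If $\nu(xy)\equiv z$, then
applying $\eps$ gives $\eps(xy)\equiv\one$, and
\[
    yz \equiv y\,\nu(y)\nu(x) = r(y)\nu(x) = \nu(x\,s(y))
       = \nu(x)\,\eps(xy) \equiv \nu(x).
\]
If $yz\equiv\nu(x)$, then likewise $\eps(yz)\equiv\one$, and
\[
    \nu(xy) = \nu(y)\nu(x) \equiv \nu(y)\,yz = t(y)z = z\,\eps(yz) \equiv z .
    \qedhere
\]
\end{proof}

Thus $P_l$ and $P_r$ represent the same functor. By the Yoneda lemma there is
a unique comodule isomorphism $\theta:P_l\to P_r$ with $\phi_0\theta=\phi_0$.

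To check (G3), take $(M,\phi)=(P_l,\phi_0)$, for which $\nu(xy)\equiv z$ by
\eqref{rep}. Any morphism $k$ with domain $D$ satisfies
$k\iota=(k\ox\phi_0)\delta_l$. Now $\delta_l$ is obtained from the coaction of
$P_l$ by applying $(x,y)$, and from that of $P_r$ by applying $(y,z)$. Since
$\theta$ preserves the coaction and $\phi_0$,
\begin{equation}\label{shift}
    k\iota=\ev{k(x,y)}, \qquad k\iota\theta=\ev{k(y,z)} .
\end{equation}
By \eqref{comm}, the two descriptions of $\varsigma$ are
$(s\ox(s\ox t)\delta)\iota$ and $((s\ox t)\delta\ox t)\iota$. Therefore
\[
    \varsigma=\ev{(s(x),s(y),t(y))}, \qquad
    \varsigma\theta=\ev{(s(y),t(y),t(z))} .
\]
By (G2) and \eqref{prod},
\[
    t(z) \equiv t\nu(xy) = \upsilon s(xy) = \upsilon s(x)\,\eps(xy)
         \equiv \upsilon s(x).
\]
Since $s(x)\prec(s(y),t(y))$, we conclude that
\[
    \varsigma\theta=\ev{(s(y),t(y),\upsilon s(x))}
        =(1\ox1\ox\upsilon)\,c_{C,C\ox C}\,\varsigma .
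\]
This is (G3), and the proof of Theorem~\ref{thm-main} is complete. \qed

\medskip
Taking $k=1_D$ in \eqref{shift} gives
$\iota\theta=\ev{(y,\nu(xy))}=(1\ox\nu\mu)(c\ox1)(1\ox\delta)\iota$, which is
the formula by which $\theta$ is defined in~\cite{PS}. Our $\upsilon$ is also
the one found there, being determined by (G2).

%=========================================================================%
\appendix
\section{Two facts about comodules}\label{sec-app}
%=========================================================================%

\begin{lemma}\label{lem-cosplit}
Let $C$ be a separable Frobenius monoid and put $\sigma=\eps\mu$. For a right
$C$-comodule $(M,\gamma_r)$ and a left $C$-comodule $(N,\gamma_l)$, the
endomorphism $m=(1\ox\sigma\ox1)(\gamma_r\ox\gamma_l)$ of $M\ox N$ is
idempotent, and its splitting is an absolute equalizer of $f=\gamma_r\ox1$ and
$g=1\ox\gamma_l$.
\end{lemma}

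\begin{proof}
Let $d=(1\ox\sigma\ox1)(\gamma_r\ox1\ox1)$, so that $m=dg$. Separability gives
$\sigma\delta=\eps$, whence $df=1$. The Frobenius laws give
$(1\ox\sigma)(\delta\ox1)=\mu=(\sigma\ox1)(1\ox\delta)$, whence
$fm=(1\ox\mu\ox1)(\gamma_r\ox\gamma_l)=gm$. It follows that $fj=gj$ if and
only if $mj=j$, and in particular that $mm=m$. Every functor preserves the
equations $df=1$, $dg=m$, and $fm=gm$, so the equalizer is absolute.
\end{proof}

\begin{lemma}\label{lem-lr}
Let $\nu:A^\circ\to A$ be a comonoid isomorphism and $D=A\ox A$. Each of
$N\mapsto N_l$ and $N\mapsto N_r$ is an isomorphism from the category of
$(D,A)$-bicomodules to that of left $A^{\ox3}$-comodules.
\end{lemma}

\begin{proof}
By the definition of the tensor product of comonoids, the left coactions of
$E\ox E'$ are the composites $(1\ox\kappa')\kappa$, for unique left coactions
$\kappa$ of $E$ and $\kappa'$ of $E'$ such that
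$(1\ox\kappa)\kappa'=(c_{E,E'}\ox1)(1\ox\kappa')\kappa$.

By naturality of the braiding, $\gamma:N\to N\ox A$ is a right coaction if and
only if $c\gamma$ is a left coaction of $A^\circ$, that is, if and only if
$\kappa=c(1\ox\nu)\gamma$ is a left coaction of $A$. For a left $D$-coaction
$\lambda$, and with $K=c_{D\ox N,A}(1\ox\nu)$,
\[
    (1\ox\lambda)\kappa=K(\lambda\ox1)\gamma, \qquad
    (c_{D,A}\ox1)(1\ox\kappa)\lambda=K(1\ox\gamma)\lambda .
\]
As $K$ is invertible, $\lambda$ and $\gamma$ form a bicomodule exactly when
$\lambda$ and $\kappa$ form a $D\ox A$-comodule, and that comodule is $N_l$.

Similarly, since $\nu^{-1}:(A,c^{-1}\delta)\to A$ is a comonoid isomorphism,
$\gamma$ is a right coaction if and only if
$\kappa=c^{-1}(1\ox\nu^{-1})\gamma$ is a left coaction. With
$K=1_D\ox c^{-1}(1\ox\nu^{-1})$ we now have
\[
    (1\ox\kappa)\lambda=K(1\ox\gamma)\lambda, \qquad
    (c_{A,D}\ox1)(1\ox\lambda)\kappa=K(\lambda\ox1)\gamma,
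\]
and the resulting $A\ox D$-comodule is $N_r$. In both cases a morphism
preserves $\gamma$ if and only if it preserves $\kappa$.
\end{proof}

%=========================================================================%
\end{document}
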